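# A short computation of the Beauville form of O'Grady's sixfold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Rapagnetta's theorem determining the integral second cohomology, the Beauville form and the Fujiki constant of O'Grady's six-dimensional irreducible symplectic variety. The proof rests on one integral over an abelian fourfold and the degree of one line bundle on a rational curve. The same integral gives a difference equation for the Riemann–Roch polynomial, from which we also recover the Euler characteristic 1920.

## 1. Results

Let $J$ be the Jacobian of a complex curve of genus 2, with $\mathrm{NS}(J)=\mathbb Z\Theta$. Let $M$ be the moduli space of semistable sheaves on $J$ with Mukai vector $(2,0,-2)$, trivial determinant, and $c_2$ summing to $0\in J$. Let $\Sigma\subset M$ be the strictly semistable locus, and let
$$\pi\colon X=\widetilde{\mathcal M}\longrightarrow M$$
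be O'Grady's symplectic resolution [OG2].

Write $E=\widetilde\Sigma$ for the exceptional divisor. Write $B=\widetilde B$ for the closure in $X$ of the locus of stable sheaves that are not locally free. We use the same letters for their cohomology classes. Let $\mu\colon H^2(J,\mathbb Z)\to H^2(M,\mathbb Z)$ be Donaldson's map, and put $\widetilde\mu=\pi^*\mu$.

The Beauville form $q$ and the Fujiki constant $c>0$ are characterized as follows [Be, Fu]. The form $q$ is an indivisible integral symmetric bilinear form on $H^2(X,\mathbb Z)$, and, with $q(y)=q(y,y)$,
$$\int_X y^6=c\,q(y)^3. \tag{1}$$

The main theorem of [Ra] is the following.

**Theorem A** (Rapagnetta). *There is a class $A\in H^2(X,\mathbb Z)$ with $2A=E$, and there is an orthogonal decomposition*
$$H^2(X,\mathbb Z)=\widetilde\mu\big(H^2(J,\mathbb Z)\big)\ \oplus_\perp\ (\mathbb ZA\oplus\mathbb ZB).$$
*The map $\widetilde\mu$ is an isometric embedding for the intersection form of $J$. Moreover*
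$$q(A)=-2,\qquad q(A,B)=2,\qquad q(B)=-4,\qquad c=60.$$
*In particular $H^2(X,\mathbb Z)\cong U^{\oplus3}\oplus\langle-2\rangle^{\oplus2}$, where $U$ is the hyperbolic plane.*

We also deduce the other topological result of that paper.

**Theorem B** (Rapagnetta). *The Euler characteristic of $X$ is $1920$.*

### Previous proofs

The only proof of Theorem A that I know is the one in [Ra, §3]. Later work on the second cohomology of the singular moduli spaces [Pe, PR1, PR2] takes it as input.

Theorem B is proved in [Ra, §2] by analysing all fibres of a Lagrangian fibration on a birational model. It was later refined to a computation of the Hodge numbers, by means of a rational double cover of type $K3^{[3]}$ [MRS] and by means of Ngô strings [Wu].

### What is new

The contribution of this note is the proof. Each of the three substantial steps in the original proof of Theorem A is replaced by a short argument.

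| Step | In [Ra] | Here |
|---|---|---|
| $E$ is divisible by 2 | A Fourier–Mukai birational model, its Lagrangian fibration, and the branch divisor of a double cover | A determinant line bundle has class $B+\frac12E$ |
| The image of $\widetilde\mu$ is primitive | A relative Quot scheme over a Kummer surface, and the cohomology lattice of that surface | Evaluation on 2-spheres in $\Sigma$ |
| Normalization of $q$, and $c=60$ | A rational double cover by the Hilbert cube of a Kummer surface | The integral over $\Sigma$ in Lemma 2 |

No birational model, Lagrangian fibration or auxiliary hyperkähler manifold is needed, and no result of [Ra] is used.

Several ideas are borrowed. Restricting Donaldson classes to $\Sigma$ and applying (1) to contracted divisors both occur in [Ra, §3.5]. Perego [Pe] studied the determinant line bundle and its degree on contracted curves, and combined this with Theorem A to prove that $M$ is 2-factorial. The new observation is that, once this line bundle is included in the computation on $\Sigma$, Theorem A itself follows.

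For Theorem B, the new ingredient is the difference equation (9). Its solution, the Riemann–Roch polynomial, is known [RO]. The passage from that polynomial to the Chern numbers follows Beckmann and Song [BS].

## 2. The facts we use

Put $T=J\times\widehat J$. Facts (F1)–(F4) belong to O'Grady's construction and are also the starting point of [Ra]. Fact (F5) is a general property of moduli spaces of sheaves.

**(F1)** [OG2, Theorem 1.4] $X$ is a projective irreducible symplectic sixfold with $b_2(X)=8$. It is simply connected, so $H^2(X,\mathbb Z)$ is torsion free.

**(F2)** [OG1, §2; OG2, §2] The morphism
$$f\colon T\to\Sigma,\qquad (x,\xi)\mapsto[(I_x\otimes\xi)\oplus (I_{-x}\otimes\xi^{-1})]$$
is surjective, and its fibres are the orbits of $\pm1$. The map $\pi$ is an isomorphism over $M\setminus\Sigma$. Its fibres over $f(T[2])$ are smooth quadric threefolds, and its other fibres over $\Sigma$ are copies of $\mathbb P^1$. The divisor $E=\pi^{-1}(\Sigma)$ is prime. Let $\delta$ be a general fibre of $E\to\Sigma$.

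**(F3)** [Li; Mo; FM] There is a birational morphism $\varphi\colon M\to M^U$ onto the projective Uhlenbeck space, and the classes $\mu(\alpha)$ are pulled back from $M^U$. Suppose $\mathcal F$ is a flat family on $J\times S$ of sheaves in $M$, with classifying map $\phi\colon S\to M$ and projection $\rho\colon J\times S\to S$. Then $\phi^*\mu(\alpha)=\rho_*(\alpha\, c_2(\mathcal F))$.

**(F4)** [OG2, Lemma 4.3.3, §5.1, and the proof of Proposition 7.3.3] $B$ is a prime divisor, and $\varphi\pi(B)$ has dimension 4. A general fibre $\gamma$ of $B\to\varphi\pi(B)$ is the closure of the set of stable kernels of surjections
$$\xi\oplus\xi^{-1}\to\mathbb C_x\oplus\mathbb C_{-x},$$
for a fixed general $(x,\xi)\in T$. One has
$$E\cdot\delta=-2,\qquad B\cdot\delta=1,\qquad E\cdot\gamma=2,\qquad B\cdot\gamma=-2. \tag{2}$$

**(F5)** (Le Potier; see [HL, Theorem 8.1.5].) Let $u\in K(J)$ be numerically a rational combination of $1,h,h^2$, where $h=[\mathcal O_\Theta]$. Suppose $\chi(u\otimes F)=0$ for $[F]\in M$. Then there is a line bundle on $M$ whose pullback by every classifying map $\phi$ is $\det R\rho_*(u\otimes\mathcal F)$.

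Since $\operatorname{rk}F=2$ and $\chi(F)=-2$, we may apply (F5) to $u=[\mathcal O_J]+[\mathbb C_0]$. Let $\lambda\in H^2(M,\mathbb Z)$ be the first Chern class of the resulting line bundle. If $S$ is smooth and projective and $c_1(\mathcal F)=0$ on $J\times S$, then (F3) and Grothendieck–Riemann–Roch give, in rational cohomology,
$$\phi^*\mu(\alpha)=-\rho_*(\alpha\operatorname{ch}_2\mathcal F),\qquad \phi^*\lambda=\rho_*\operatorname{ch}_3\mathcal F. \tag{3}$$

By (F2) and proper base change, $\pi_*\mathbb Z=\mathbb Z$, $R^1\pi_*\mathbb Z=0$, and $R^2\pi_*\mathbb Z$ has torsion-free stalks. The Leray spectral sequence gives an exact sequence
$$0\to H^2(M,\mathbb Z)\to H^2(X,\mathbb Z)\to H^0(M,R^2\pi_*\mathbb Z) \tag{4}$$
whose last term is torsion free. Thus $H^2(M,\mathbb Z)$ is a primitive sublattice of $H^2(X,\mathbb Z)$. From now on we omit $\pi^*$ on cohomology classes, so $\widetilde\mu=\mu$.

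## 3. Four lemmas

The first lemma is a standard consequence of Fujiki's relation.

**Lemma 1.** *Let $g\colon X\to Y$ be a birational morphism onto a projective variety. Let $D\subset X$ be a prime divisor whose image $Z$ has dimension 4, and let $\ell$ be a general fibre of $D\to Z$. For all $z\in H^2(X,\mathbb Q)$ and $y\in H^2(Y,\mathbb Q)$,*
$$c\,q(D,z)\,q(g^*y)^2=5\,(z\cdot\ell)\int_Z y^4.$$
*In particular, $z\cdot\ell=0$ implies $q(D,z)=0$.*

*Proof.* Put $w=g^*y$. Differentiating (1) at $w$, first in the direction $D$ and then in the direction $z$, gives
$$\int_X Dw^5=c\,q(D,w)q(w)^2,$$
$$5\int_X Dzw^4=c\,q(D,z)q(w)^2+4c\,q(D,w)q(z,w)q(w).$$
The first integral vanishes because $\dim Z=4$. By (1), $q(w)\ne0$ when $y$ is ample. So the linear function $y\mapsto q(D,w)$ is identically zero. By the projection formula, $\int_XDzw^4=(z\cdot\ell)\int_Zy^4$. This proves the identity. For the last assertion, take $y$ ample. ∎

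The next lemma is the main computation. We write $\alpha^2$ for $\int_J\alpha^2$.

**Lemma 2.** *For $\alpha\in H^2(J,\mathbb Q)$ and $t\in\mathbb Q$,*
$$f^*\mu(\alpha)|_{J\times\{0\}}=2\alpha,\qquad \int_\Sigma\big(\mu(\alpha)+t\lambda\big)^4=48\,(\alpha^2-2t^2)^2.$$

*Proof.* Let $\mathcal P$ be the Poincaré bundle on $T$, and put $p=c_1(\mathcal P)\in H^1(J)\otimes H^1(\widehat J)$. Let $\mathcal P_{13}$ and $p_{13}$ be their pullbacks from the first and third factors of $J\times T=J\times J\times\widehat J$. Let $\Delta=\{(x,x,\xi)\}$ and $\mathcal G=I_\Delta\otimes\mathcal P_{13}$. The normal bundle of $\Delta$ is trivial, so
$$\operatorname{ch}\mathcal G=e^{p_{13}}(1-[\Delta]).$$

The map $f$ classifies the family $\mathcal G\oplus(\mathrm{id}_J\times(-1_T))^*\mathcal G$, which has $c_1=0$. Its two summands contribute equally to (3), since $-1$ acts trivially on $H^2(T)$. Also $\rho_*(p_{13}^3)=0$, since $p_{13}^3$ has degree 3 along the first factor. Hence
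$$f^*\mu(\alpha)=2(\alpha+\alpha'),\qquad f^*\lambda=-2p,$$
where $\alpha'=-\frac12\rho_*(\alpha\,p_{13}^2)\in H^2(\widehat J)$. This gives the first formula.

Choose a basis $x_1,\dots,x_4$ of $H^1(J,\mathbb R)$ such that
$$\int_Jx_1x_2x_3x_4=1,\qquad \alpha=m\,x_1x_2+n\,x_3x_4.$$
Then $\alpha^2=2mn$. Write $p=\sum x_iy_i$ with $y_i\in H^1(\widehat J,\mathbb R)$. Since $-\frac12p^2=\sum_{i<j}x_ix_jy_iy_j$, we have $\alpha'=n\,y_1y_2+m\,y_3y_4$. Therefore $f^*(\mu(\alpha)+t\lambda)=2(\omega_1+\omega_2)$, with
$$\omega_1=m\,x_1x_2+n\,y_1y_2-t(x_1y_1+x_2y_2),$$
$$\omega_2=n\,x_3x_4+m\,y_3y_4-t(x_3y_3+x_4y_4).$$
We have $\omega_1^3=\omega_2^3=0$ and
$$\omega_1^2=(2mn-2t^2)\,x_1x_2y_1y_2,\qquad \omega_2^2=(2mn-2t^2)\,x_3x_4y_3y_4.$$
The product of the two monomials on the right is $p^4/24$, whose integral is $\chi(\mathcal P)=1$. So
$$\int_Tf^*(\mu(\alpha)+t\lambda)^4=16\cdot6\int_T\omega_1^2\omega_2^2=96\,(\alpha^2-2t^2)^2.$$
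Finally, $f$ has degree 2. ∎

**Lemma 3.** $\lambda\cdot\delta=0$ *and* $\lambda\cdot\gamma=-1$.

*Proof.* The first equality holds because $\pi$ contracts $\delta$.

For the second, let $V=\xi\oplus\xi^{-1}$ and $x$ be as in (F4). Fix a surjection $V\to\mathbb C_{-x}$ that is nonzero on both summands, and let $K$ be its kernel. Over the line $\mathbb P^1$ of one-dimensional quotients of $K|_x=V|_x$, define a flat family by
$$0\to\mathcal F\to K\boxtimes\mathcal O_{\mathbb P^1}\to\mathbb C_x\boxtimes\mathcal O_{\mathbb P^1}(1)\to0.$$

For a member $F$, the only saturated rank-one subsheaves of nonnegative slope are $F\cap\xi^{\pm1}$. Their Euler characteristics are $-1$ or $-2$, while $\chi(F)/2=-1$. So $F$ is semistable. It is stable unless the quotient at $x$ kills a summand of $V$.

Up to $\operatorname{Aut}V=(\mathbb C^*)^2$, every stable kernel in (F4) occurs exactly once in this family. The classifying map is therefore birational onto $\pi(\gamma)$. Since $c_1(\mathcal F)=0$, formula (3) gives
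$$\lambda\cdot\gamma=\int_{J\times\mathbb P^1}\operatorname{ch}_3\mathcal F=-\deg\mathcal O_{\mathbb P^1}(1)=-1.\qquad∎$$

**Lemma 4.** *If $\alpha\in H^2(J,\mathbb Q)$ and $\mu(\alpha)\in H^2(X,\mathbb Z)$, then $\alpha$ is integral.*

*Proof.* By (4), $\mu(\alpha)\in H^2(M,\mathbb Z)$. Let $R=\mathbb R^2/\mathbb Z^2$, and let $j\colon R\to J=J\times\{0\}\subset T$ be a continuous homomorphism. The map $fj$ is invariant under $-1$, so it induces a map $\sigma\colon R/{\pm1}\to M$. The quotient $R/{\pm1}$ is a 2-sphere, and $R\to R/{\pm1}$ has degree 2. By Lemma 2,
$$\int_Rj^*\alpha=\frac12\int_Rj^*f^*\mu(\alpha)=\int_{R/\pm1}\sigma^*\mu(\alpha)\in\mathbb Z.$$
The classes $j_*[R]$ generate $H_2(J,\mathbb Z)=\bigwedge^2H_1(J,\mathbb Z)$, so $\alpha$ is integral. ∎

## 4. Proof of Theorem A

**Step 1: the form on $\mu(\alpha)+t\lambda$, up to a scalar.** Lemma 1 with $g=\pi$ and $D=z=E$ gives
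$$c\,q(E)\,q(y)^2=-10\int_\Sigma y^4\qquad\text{for } y\in H^2(M,\mathbb Q). \tag{5}$$
Combining this with Lemma 2,
$$c\,q(E)\,q\big(\mu(\alpha)+t\lambda\big)^2=-480\,(\alpha^2-2t^2)^2.$$
Two nonzero polynomials with proportional squares are proportional. So there is $a\in\mathbb Q^*$ with
$$q\big(\mu(\alpha)+t\lambda\big)=a(\alpha^2-2t^2),\qquad c\,q(E)\,a^2=-480. \tag{6}$$
In particular, $W=\mu(H^2(J,\mathbb Q))$ is nondegenerate of dimension 6. Also $\lambda\in W^\perp$ and $q(\lambda)=-2a$.

**Step 2: $E$ is divisible by 2.** Classes in $W$ vanish on $\delta$ and $\gamma$. Lemma 1, applied to $(\pi,E)$ and $(\varphi\pi,B)$, shows that $E,B\in W^\perp$. They are independent by (2), and $\dim W^\perp=2$ by (F1). Hence $\lambda=eE+bB$ for some $e,b\in\mathbb Q$.

Evaluate on $\delta$ and $\gamma$, using (2) and Lemma 3:
$$-2e+b=0,\qquad 2e-2b=-1.$$
Thus $\lambda=\frac12E+B$. So the integral class
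$$A:=\lambda-B$$
satisfies $2A=E$.

**Step 3: the rest of the form.** Since $\lambda\cdot\delta=0$, Lemma 1 gives $q(A,\lambda)=0$. Since $(\lambda+A)\cdot\gamma=-1+1=0$, it also gives
$$0=q(B,\lambda+A)=q(\lambda-A,\lambda+A)=q(\lambda)-q(A).$$
Hence $q(A)=-2a$, and
$$q\big(\mu(\alpha)+rA+t\lambda\big)=a\,(\alpha^2-2r^2-2t^2). \tag{7}$$

**Step 4: the integral basis.** Let $z\in H^2(X,\mathbb Z)$, and write $z=\mu(\alpha)+rA+t\lambda$ with $\alpha,r,t$ rational. The numbers $z\cdot\delta=-r$ and $z\cdot\gamma=r-t$ are integers, so $r,t\in\mathbb Z$. Then $\mu(\alpha)$ is integral, and Lemma 4 shows that $\alpha$ is integral. Therefore
$$H^2(X,\mathbb Z)=\mu(H^2(J,\mathbb Z))\oplus\mathbb ZA\oplus\mathbb Z\lambda. \tag{8}$$

**Step 5: the constants.** By (7) and (8), $q$ is $a$ times the form $U^{\oplus3}\oplus\langle-2\rangle^{\oplus2}$. Both bilinear forms are integral and indivisible, so $a=\pm1$. Substituting $q(E)=-8a$ in (6) gives $ca^3=60$. Since $c>0$, we get $a=1$ and $c=60$.

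Finally, $B=\lambda-A$. Hence $\mathbb ZA\oplus\mathbb Z\lambda=\mathbb ZA\oplus\mathbb ZB$, and (7) gives $q(A)=-2$, $q(A,B)=2$ and $q(B)=-4$. ∎

## 5. Proof of Theorem B

Theorem A does not depend on this section. Here we use two further inputs.

**(F6)** *The variety $M$ and the reduced subvariety $\Sigma$ are normal.*

Indeed, $M\times T$ is étale over the full moduli space with Mukai vector $(2,0,-2)$ [OG2, §2.3]. At a sum of two nonisomorphic stable sheaves, that space has a transversal $A_1$ singularity [OG1]. At a sum of two isomorphic ones, its germ is $\mathbb C^4\times\{N\in\mathfrak{sp}_4:N^2=0\}$ [LS, §4]. The second factor is normal, and its reduced singular locus is $\{\operatorname{rk}N\le1\}\cong\mathbb C^4/{\pm1}$ [LS, §2].

It follows that the bijective morphism $T/{\pm1}\to\Sigma$ is an isomorphism.

**(F7)** *Identities valid on every irreducible symplectic sixfold.*

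Let $c_i$ denote the Chern classes of $X$, and let $\mathfrak q\in H^4(X,\mathbb Q)$ be the class of the form dual to $q$. It has type $(2,2)$. For each polynomial $\beta\in H^{4k}(X,\mathbb Q)$ in $\mathfrak q$ and the $c_i$, there is a constant $C(\beta)$ such that
$$\int_X\beta\,y^{6-2k}=C(\beta)\,q(y)^{3-k}\qquad\text{for all }y\in H^2(X,\mathbb R).$$
These constants satisfy
$$C(\mathfrak q\beta)=\frac{b_2+4-2k}{5-2k}\,C(\beta)\quad(k\le2),\qquad 7C(c_2^2)-4C(c_4)=\frac{25\,C(c_2)^2}{3\,C(1)}.$$
See [BS, Theorem 2.1, Proposition 2.4, Corollary 2.6]. The existence of $C(\beta)$ is due to Fujiki and Huybrechts, and the last identity to Nieper-Wißkirchen [NW]. For $b_2=8$, the factors in the first identity are $\frac{12}5,\frac{10}3,8$ for $k=0,1,2$.

By Hirzebruch–Riemann–Roch, every line bundle $\mathcal L$ on $X$ has $\chi(\mathcal L)=P(q(\mathcal L))$, where
$$P(s)=\frac{C(1)}{720}s^3+\frac{C(c_2)}{288}s^2+\frac{3C(c_2^2)-C(c_4)}{1440}\,s+\int_X\frac{10c_2^3-9c_2c_4+2c_6}{60480}.$$
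Also $P(0)=\chi(\mathcal O_X)=4$ [Be].

**Lemma 5.** $P(s)=\frac1{12}(s+2)(s+4)(s+6)$.

*Proof.* By (8), an ample class on $X$ has the form $y-rE$ with $y\in H^2(M,\mathbb Q)$. Evaluating on $\delta$ gives $r>0$. So $-E$ is ample on every fibre of $\pi$, and hence is $\pi$-ample.

Let $L$ be a sufficiently high power of an ample line bundle on $M$, and put $s=q(\pi^*L)$. Then $\pi^*L$ is nef and big. The bundle $\pi^*L(-E)$ is ample and has square $s-8$. Kawamata–Viehweg vanishing and the normality of $M$ give
$$P(s)=h^0(M,L),\qquad P(s-8)=h^0(M,I_\Sigma\otimes L).$$
By Serre vanishing, the difference is $h^0(\Sigma,L)$. By (F6), this is the dimension of the subspace of $H^0(T,f^*L)$ invariant under $-1$.

The bundle $f^*L$ is ample, so it has no higher cohomology. Formula (5) and Theorem A give $\int_\Sigma L^4=48s^2$. Therefore
$$h^0(T,f^*L)=\frac{2\cdot48s^2}{4!}=4s^2.$$
The involution $-1$ has 256 fixed points. It acts trivially on the fibres of $f^*L$ over them, because $f^*L$ comes from the quotient. By the holomorphic Lefschetz formula, its trace on $H^0(T,f^*L)$ is $256/2^4=16$. Hence
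$$P(s)-P(s-8)=\tfrac12(4s^2+16)=2s^2+8. \tag{9}$$

This holds for infinitely many $s$, so it is a polynomial identity. Together with $P(0)=4$, it determines $P$. The polynomial in the statement satisfies both conditions. ∎

We now compare coefficients with $P(s)=\frac1{12}s^3+s^2+\frac{11}3s+4$:
$$C(1)=60,\qquad C(c_2)=288,\qquad 3C(c_2^2)-C(c_4)=5280.$$
By (F7), $7C(c_2^2)-4C(c_4)=11520$. Solving, and using (F7) again,
$$C(c_2^2)=1920,\qquad C(c_4)=480,\qquad C(\mathfrak q)=144,\qquad C(\mathfrak q^2)=480.$$

As in [BS, §2], consider the real $(2,2)$-class $z=c_2-2\mathfrak q$. We have $C(z)=0$, hence $C(\mathfrak qz)=0$, and so
$$C(z^2)=C(c_2^2)-4C(\mathfrak q^2)=0.$$
Let $\kappa$ be a Kähler class. Differentiating the identity $\int_Xzy^4=0$ at $y=\kappa$ and using Poincaré duality gives $z\kappa^3=0$. Thus $z$ is primitive. Since $\int_Xz^2\kappa^2=C(z^2)q(\kappa)=0$, the Hodge–Riemann relations force $z=0$.

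So $c_2=2\mathfrak q$, and (F7) gives
$$\int_Xc_2^3=16\,C(c_2^2)=30720,\qquad \int_Xc_2c_4=16\,C(c_4)=7680.$$
The equation $P(0)=4$ now reads
$$10\cdot30720-9\cdot7680+2\int_Xc_6=4\cdot60480.$$
Therefore $\chi_{\mathrm{top}}(X)=\int_Xc_6=1920$. ∎

## References

- **[Be]** A. Beauville, *Variétés kählériennes dont la première classe de Chern est nulle*, J. Differential Geom. 18 (1983), 755–782.
- **[BS]** T. Beckmann, J. Song, *Second Chern class and Fujiki constants of hyperkähler manifolds*, arXiv:2201.07767.
- **[FM]** R. Friedman, J. Morgan, *Smooth four-manifolds and complex surfaces*, Springer, 1994.
- **[Fu]** A. Fujiki, *On the de Rham cohomology group of a compact Kähler symplectic manifold*, Adv. Stud. Pure Math. 10 (1987), 105–165.
- **[HL]** D. Huybrechts, M. Lehn, *The geometry of moduli spaces of sheaves*, Aspects of Mathematics E31, Vieweg, 1997.
- **[Li]** J. Li, *Algebraic geometric interpretation of Donaldson's polynomial invariants*, J. Differential Geom. 37 (1993), 417–466.
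- **[LS]** M. Lehn, C. Sorger, *La singularité de O'Grady*, J. Algebraic Geom. 15 (2006), 753–770; arXiv:math/0504182.
- **[Mo]** J. Morgan, *Comparison of the Donaldson polynomial invariants with their algebro-geometric analogues*, Topology 32 (1993), 449–488.
- **[MRS]** G. Mongardi, A. Rapagnetta, G. Saccà, *The Hodge diamond of O'Grady's six-dimensional example*, Compositio Math. 154 (2018), 984–1013.
- **[NW]** M. Nieper-Wißkirchen, *Hirzebruch–Riemann–Roch formulae on irreducible symplectic Kähler manifolds*, J. Algebraic Geom. 12 (2003), 715–739.
- **[OG1]** K. O'Grady, *Desingularized moduli spaces of sheaves on a K3*, J. Reine Angew. Math. 512 (1999), 49–117.
- **[OG2]** K. O'Grady, *A new six-dimensional irreducible symplectic variety*, J. Algebraic Geom. 12 (2003), 435–505.
- **[Pe]** A. Perego, *The 2-factoriality of the O'Grady moduli spaces*, Math. Ann. 346 (2010), 367–391; arXiv:0903.3211.
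- **[PR1]** A. Perego, A. Rapagnetta, *Deformation of the O'Grady moduli spaces*, arXiv:1008.0190.
- **[PR2]** A. Perego, A. Rapagnetta, *The second integral cohomology of moduli spaces of sheaves on K3 and Abelian surfaces*, arXiv:2012.10649.
- **[Ra]** A. Rapagnetta, *Topological invariants of O'Grady's six dimensional irreducible symplectic variety*, Math. Z. 256 (2007), 1–34; arXiv:math/0406026.
- **[RO]** Á. D. Ríos Ortiz, *Riemann–Roch polynomials of the known hyperkähler manifolds*, with an appendix by Y. Cao and C. Jiang, arXiv:2006.09307.
- **[Wu]** B. Wu, *Hodge numbers of O'Grady 6 via Ngô strings*, arXiv:2105.08545.
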